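\documentclass{article}

\usepackage[letterpaper, total={5.5in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BSigma}{\boldsymbol{\Sigma}}
\newcommand{\BPi}{\boldsymbol{\Pi}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Restriction Lemma\\ for Infinite Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Leach's restriction lemma, an infinite counterpart of the switching lemma, at all countable ranks. The original proof builds a restriction by transfinite induction, with separate base, successor and limit constructions. We build it from a single sequence of finite labelings, in the same way at every rank. The argument borrows from Miller's $\alpha$-forcing, but it is elementary and self-contained.
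\end{abstract}

\section{Introduction}

A Borel function can be simplified by fixing some of its input bits. Leach's \emph{restriction lemma} \cite[Theorem 1.1]{leach} says that this can be done while a second function, computed by an infinitely branching tree of alternating $\wedge$- and $\vee$-gates, loses only a prescribed amount of rank. It plays the role for Borel sets that H{\aa}stad's switching lemma \cite{hastad} plays for bounded-depth circuits. The purpose of this paper is to give a simpler proof of it. The terms in the statement are defined in Section~\ref{sec:background}.

\begin{theorem}[The restriction lemma]
\label{restriction}
Let $\alpha,\beta<\omega_1$. Suppose that $f\colon 2^\NN\to 2^\NN$ is $\BSigma^0_{\alpha+1}$-measurable and that $g\colon 2^\NN\to\{0,1\}$ is an $(\alpha+\beta)$-tree function. Then some restriction $\rho$ makes $f^\rho$ continuous and $g^\rho$ a $\beta$-tree function.
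\end{theorem}

Sipser \cite{sipser} treated circuits of finite depth by removing one layer at a time. Leach reaches all countable ranks by an induction on $\alpha$, whose hard part is the limit case. There the inductive hypothesis is applied infinitely many times. Each application requires decomposing the trees again, rewriting the circuits for $f$, and checking an inequality between the ranks that remain.

Our proof does not remove layers or apply the theorem at smaller ranks. We prune the tree for $g$ once, and then choose the values of its gates and variables, finitely many at a time. Two observations make this work. First, after pruning, each gate $u$ of rank $\alpha$ reads a variable $z_u$ directly. We leave only variables of this kind free, so the values chosen elsewhere below $u$ do not depend on the free variables. Second, membership in a $\BPi^0_\alpha$ set can be settled by choosing finitely many further values at nodes of rank \emph{less than} $\alpha$. Making $f$ continuous therefore never uses up the gates of rank $\alpha$, which we need as leaves for $g^\rho$.

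The second observation comes from the theory of ranked forcing. Our conditions, thin trees and Lemma~\ref{settling} are adapted from Miller's $\alpha$-forcing, his nice trees and his rank argument (\cite{miller79}, \cite[Section 7]{miller95}; see \cite{chapman} for a recent account). Steel's retagging lemma \cite{steel} is a close relative. Greenberg, Lecomte, Turetsky and Zelen\'y \cite{gltz} use labeled trees and a similar untagging lemma to study graph colorings, and M\'atrai \cite{matrai} distinguishes Borel classes by Baire category in finer topologies. From the rank-one argument of Sipser and Leach we take the device of freeing one variable per stage and running through all settings of the variables freed so far. Our contribution is to combine these ideas, by means of the variables $z_u$, into one construction that works for every $\alpha$. No result from these papers is assumed.

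\subsection{Outline of the paper}

Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:proof} we state a lemma about forests of NOR-gates, deduce Theorem~\ref{restriction} from it, and then prove it. Section~\ref{sec:consequences} recalls how the Borel hierarchy theorem follows.

\section{Borel sets and infinite circuits}
\label{sec:background}

\subsection{Preliminaries}

Let $X$ be a countable set of variables, and give $2^X$ the product topology. The $\BPi^0_0$ sets are the clopen sets. For $\gamma\geq1$, the $\BSigma^0_\gamma$ sets are the countable unions of sets from $\bigcup_{\delta<\gamma}\BPi^0_\delta$, and the $\BPi^0_\gamma$ sets are their complements. These classes increase with $\gamma$. A function is \emph{$\BSigma^0_\gamma$-measurable} if preimages of open sets are $\BSigma^0_\gamma$.

\subsection{Tree functions}

\begin{definition}
The \emph{full tree} $T_0$ is a single node. The children of the root of $T_{\gamma+1}$ are the roots of $\omega$ copies of $T_\gamma$. For a countable limit ordinal $\lambda$, the children of the root of $T_\lambda$ are the roots of $\omega$ copies of $T_\gamma$ for every $\gamma<\lambda$. A node has \emph{rank} $\gamma$ if the subtree rooted at it is a copy of $T_\gamma$.
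\end{definition}

\begin{definition}
Place distinct variables at the leaves of $T_\gamma$, and make every other node an $\wedge$- or $\vee$-gate, so that adjacent gates have different types. The function computed at the root is called a \emph{$\gamma$-tree function}.
\end{definition}

\subsection{Restrictions}

\begin{definition}
A \emph{restriction} $\rho$ fixes some variables to $0$ or $1$ and leaves the others \emph{free}. The inputs that agree with $\rho$ form a \emph{subcube}, and $f^\rho$ denotes $f$ on this subcube, viewed as a function of the free variables.
\end{definition}

The \emph{neutral value} of an $\wedge$-gate is $1$, and that of an $\vee$-gate is $0$. We can \emph{delete} a child of a gate by fixing every variable in the child's subtree to the gate's neutral value. The child then outputs that value and can be ignored.

\section{Proof of the restriction lemma}
\label{sec:proof}

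It is convenient to work with a single type of gate.

\begin{definition}
A \emph{NOR-forest} is a countable forest $F$ of rooted trees whose nodes carry ordinal ranks, strictly decreasing from parent to child. The nodes of rank $0$ form the set $X$ of \emph{variables}, and the others are \emph{gates}. We extend each input $x\in2^X$ to all of $F$ by the following rule for gates $t$:
\begin{equation}
\label{nor}
x(t)=1 \iff x(s)=0 \text{ for every child $s$ of $t$.}
\end{equation}
We call $F$ \emph{thin} if every gate $t$ has infinitely many children but, for each $\gamma<\rank(t)$, only finitely many children of rank less than $\gamma$.
\end{definition}

\begin{lemma}[Forest lemma]
\label{forest}
Let $1\leq\alpha<\omega_1$. Let $F$ be a thin NOR-forest consisting of trees with roots $u\in U$, all of rank $\alpha$, and one further isolated variable $z_u$ for each $u\in U$. Let $U_0,U_1,\dots$ be infinite subsets of $U$, and let $\cA$ be a countable family of $\BPi^0_\alpha$ subsets of $2^X$.

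Then there are a set $S\subseteq U$ with every $S\cap U_n$ infinite, and a subcube $K\subseteq2^X$ whose free variables are exactly the $z_u$ with $u\in S$, such that:
\begin{enumerate}
\item[(a)] for all $x\in K$ and $u\in U$, we have $x(u)=1$ if and only if $u\in S$;
\item[(b)] for all $A\in\cA$, the set $A\cap K$ is open in $K$.
\end{enumerate}
\end{lemma}

\subsection{Using the forest lemma}

\begin{proof}[Proof of Theorem~\ref{restriction}]
If $\alpha=0$, fix nothing. If $\beta=0$, cut the tree for $g$ down to one root-to-leaf path by deletions, and leave only the variable at its end free. So assume $\alpha,\beta\geq1$, and fix to $0$ any variables that do not occur in the tree.

Let $U$ be the set of nodes of rank $\alpha$. The nodes of rank at least $\alpha$ form a copy of $T_\beta$ with leaf set $U$: when each rank $\alpha+\delta$ is renamed $\delta$, they obey the definition of a full tree. Call this copy the \emph{top}. We prune below it as follows.
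\begin{enumerate}
\item At each gate of rank greater than $\alpha$, delete all children of rank less than $\alpha$. Every remaining variable now lies below a node of $U$.
\item For each $u\in U$, choose one child and cut its subtree down to a path, so that it outputs a single variable $z_u$. Let $F_u$ be the tree rooted at $u$ with this path left out.
\item Working downward in $F_u$, keep at each gate of limit rank $\lambda$ a sequence of children whose ranks strictly increase to $\lambda$, and delete its other children in $F_u$.
\end{enumerate}
If $h_u$ is the function now computed by $F_u$, then in the tree for $g$ the gate $u$ outputs $z_u\wedge h_u$ or $z_u\vee h_u$, according to its type.

Evaluate $F_u$, and record at each node the bit $0$ if its output is neutral for its parent in the original tree, and $1$ otherwise. These bits obey \eqref{nor}. Indeed, an $\wedge$-gate has an $\vee$-gate as its parent, so it records $1$ exactly when all its children output $1$, that is, record $0$. The case of an $\vee$-gate is dual. On inputs, this recoding just negates some coordinates, which preserves subcubes and the topology. We may thus regard the trees $F_u$ and the variables $z_u$ as a thin NOR-forest, and $f$ as a $\BSigma^0_{\alpha+1}$-measurable function of its variables.

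Write each set $\{x: f(x)_i=b\}$, for $i\in\NN$ and $b\in\{0,1\}$, as a countable union of $\BPi^0_\alpha$ sets, and let $\cA$ consist of all the sets used. Group the nodes of $U$ by their parents in the top. Each group is infinite, and we list the groups as $U_0,U_1,\dots$, allowing repetitions. Take $S$ and $K$ from Lemma~\ref{forest}.

By (b), $f$ is continuous on $K$. By (a), on $K$ the gate $u$ of the tree for $g$ outputs $z_u$ if $u\in S$, and outputs the neutral value of its parent otherwise. So $g$ is computed on $K$ by the top, with $z_u$ placed at each leaf $u\in S$ and the other leaves removed. Every group retains infinitely many leaves, so this tree is still a copy of $T_\beta$.
\end{proof}

\subsection{Certificates}

Fix the data of Lemma~\ref{forest}. The \emph{level} $|A|$ of a Borel set $A$ is the least $\gamma$ with $A\in\BPi^0_\gamma$. When $|A|>0$, choose countably many sets of smaller level whose union is the complement of $A$, and call them the \emph{children} of $A$. Closing $\cA$ under children leaves it a countable family of $\BPi^0_\alpha$ sets, so we assume that it is closed under children and nonempty.

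\begin{definition}
A \emph{condition} is a finite partial labeling $p\colon F\rightharpoonup\{0,1\}$ in which no node and its parent are both labeled $1$. Two conditions are \emph{compatible} if their union is a condition. An input $x$ \emph{satisfies} $p$ if $x(t)=p(t)$ wherever $p$ is defined.
\end{definition}

By \eqref{nor}, two conditions satisfied by the same input are compatible.

\begin{definition}
By recursion on $|A|$, a \emph{certificate} for $A\in\cA$ is a condition $c$ that labels only nodes of rank at most $|A|$ and has the following property:
\begin{itemize}
\item if $|A|=0$, every input satisfying $c$ lies in $A$;
\item if $|A|>0$, then $c$ is incompatible with every certificate for every child of $A$.
\end{itemize}
An input \emph{settles} $A$ if it satisfies a certificate for $A$ or for a child of $A$.
\end{definition}

A certificate need not guarantee membership in $A$ for every input, but it will do so on the subcube we construct. The construction needs one fact about certificates.

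\begin{lemma}
\label{settling}
Let $p$ be a condition and let $A\in\cA$ have positive level. There is a condition $q\supseteq p$, labeling no additional node of $U$, such that every input satisfying $q$ settles $A$.
\end{lemma}

\begin{proof}
Put $\gamma=|A|$. If $p$ is compatible with a certificate $d$ for a child of $A$, take $q=p\cup d$. This works because $d$ labels only nodes of rank less than $\gamma\leq\alpha$.

Otherwise we claim that $q=p$ works. Form $c$ by keeping the labels of $p$ on nodes of rank at most $\gamma$, and giving the label $0$ to each node $s$ whose parent $t$ satisfies
\[
p(t)=1 \quad\text{and}\quad \rank(s)<\gamma<\rank(t).
\]
There are finitely many such $s$ by thinness, and $p$ labels none of them $1$. So $c$ is a condition, and by \eqref{nor} every input satisfying $p$ satisfies $c$.

It remains to check that $c$ is a certificate for $A$. Let $d$ be a certificate for a child of $A$. It is incompatible with $p$, so some label $d(s)$ conflicts with some label $p(t)$: either $s=t$ and the labels differ, or $s$ and $t$ are adjacent and both labels are $1$. Here $\rank(s)<\gamma$. If $\rank(t)\leq\gamma$, then $c(t)=p(t)$ and the conflict persists. If $\rank(t)>\gamma$, then $t$ is the parent of $s$ and both labels are $1$, so $c(s)=0\neq d(s)$. In both cases $c$ is incompatible with $d$.
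\end{proof}

\subsection{Proof of the forest lemma}

\begin{proof}[Proof of Lemma~\ref{forest}]
List the nodes of $F$ as $t_0,t_1,\dots$ and the members of $\cA$ as $A_0,A_1,\dots$, allowing repetitions. We may assume that each set in the list $U_0,U_1,\dots$ occurs infinitely often.

We grow a condition $p$, starting from the empty one. Call $z_u$ \emph{reserved} once $p(u)=1$. Reserved variables will always be unlabeled. Call a node \emph{fresh} if neither it nor any of its children is labeled. At any time, all but finitely many nodes are fresh, so the choices below are possible. Stage $n$ has three steps.
\begin{enumerate}
\item Choose a fresh $u\in U_n$ with $z_u$ unlabeled, and label $u$ with $1$.
\item If $t_n$ is neither labeled nor reserved, label it $0$. If $t_n$ is now a gate labeled $0$, label one of its fresh children $1$.
\item If $|A_n|>0$, consider in turn each setting $\sigma$ of the finitely many reserved variables. These variables are isolated and unlabeled, so $p\cup\sigma$ is a condition. Apply Lemma~\ref{settling} to $p\cup\sigma$ and $A_n$ to obtain $q_{n,\sigma}$, and extend $p$ to $q_{n,\sigma}\setminus\sigma$.
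\end{enumerate}
Only step 1 gives a node of $U$ the label $1$, so no labeled variable ever becomes reserved.

Let $P$ be the union of all the conditions $p$, and let $S=\{u\in U: P(u)=1\}$. By step 1, every $S\cap U_n$ is infinite. By step 2, $P$ labels every node except the variables $z_u$ with $u\in S$. Let $K$ be the subcube of inputs that agree with $P$ on the labeled variables.

The children of a gate labeled $1$ are all labeled $0$, and by step 2 a gate labeled $0$ has a child labeled $1$. Thus $P$ obeys \eqref{nor}, and by induction on rank,
\begin{equation}
\label{agree}
x(t)=P(t) \quad\text{for every $x\in K$ and every labeled node $t$.}
\end{equation}
This proves (a). It also shows that every $x\in K$ settles every $A_n$ of positive level, since $x$ satisfies $q_{n,\sigma}$ for the setting $\sigma$ that agrees with $x$.

We now show by induction on $|A|$ that, for $x\in K$ and $A\in\cA$,
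\begin{equation}
\label{truth}
x\in A \iff x \text{ satisfies a certificate for } A.
\end{equation}
For $|A|=0$ this holds because $A$ is open. Let $|A|>0$. If $x$ satisfies a certificate for $A$, then by incompatibility it satisfies no certificate for a child of $A$. It therefore lies in no child, so $x\in A$. If $x$ satisfies no certificate for $A$, then it satisfies one for a child, because it settles $A$. It therefore lies in that child, so $x\notin A$.

Finally, by \eqref{agree}, whether $x\in K$ satisfies a given condition depends only on the finitely many free variables which that condition labels. Hence \eqref{truth} expresses $A\cap K$ as a union of open subsets of $K$, proving (b).
\end{proof}

\section{Consequences of the restriction lemma}
\label{sec:consequences}

We recall two deductions from \cite{leach}. Together with Section~\ref{sec:proof}, they give a complete proof of the Borel hierarchy theorem that uses no universal sets.

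\begin{corollary}
\label{constant}
In Theorem~\ref{restriction}, if $\beta\geq1$ and $f$ takes values in $\{0,1\}$, then $f^\rho$ can be made constant.
\end{corollary}

\begin{proof}
Identify $\{0,1\}$ with two points of $2^\NN$ and apply the theorem. By compactness, $f^\rho$ depends on finitely many variables. Deleting these leaves from the tree for $g^\rho$ leaves a copy of $T_\beta$.
\end{proof}

\begin{corollary}[Borel hierarchy]
If $1\leq\gamma<\omega_1$, then $\BSigma^0_\gamma\neq\BPi^0_\gamma$ in $2^\NN$.
\end{corollary}

\begin{proof}
Otherwise $\BSigma^0_\gamma$ is closed under complements and countable unions, so it contains every Borel set. A $(\gamma+1)$-tree function $g$ is then $\BSigma^0_{\gamma+1}$-measurable. Corollary~\ref{constant} with $f=g$, $\alpha=\gamma$ and $\beta=1$ yields a constant $1$-tree function, which is impossible.
\end{proof}

\end{document}
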